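\documentclass{llncs}
\usepackage{amsmath,amssymb,tikz}
\let\emptyset\varnothing
\newcommand{\cls}[1]{\mbox{\normalfont\scshape #1}}
\newcommand{\nli}{\cls{NLimInf}}\newcommand{\pli}{\cls{PosLimInf}}
\newcommand{\ali}{\cls{AsLimInf}}\newcommand{\nls}{\cls{NLimSup}}
\newcommand{\pls}{\cls{PosLimSup}}\newcommand{\als}{\cls{AsLimSup}}
\newcommand{\nla}{\cls{NLimAvg}}\newcommand{\pla}{\cls{PosLimAvg}}
\newcommand{\ala}{\cls{AsLimAvg}}
\newcommand{\Sup}{\mathsf{Sup}}\newcommand{\Disc}{\mathsf{Disc}}
\newcommand{\LimSup}{\mathsf{LimSup}}\newcommand{\LimInf}{\mathsf{LimInf}}
\newcommand{\LimAvg}{\mathsf{LimAvg}}\newcommand{\post}{\mathsf{post}}

\title{The Expressive Power of Probabilistic Weighted Automata: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{plain}
\maketitle

\begin{abstract}
A weighted automaton gives a value to each of its runs over an infinite word.
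When the run is random, the word can be given the essential supremum of these
values (positive semantics) or their essential infimum (almost-sure
semantics). Chatterjee, Doyen, and Henzinger classified the expressive power
of the two semantics, relative to each other and to nondeterminism. Their
proof depends on the complementation theorem for probabilistic B\"uchi
automata.

We give a short proof of the classification that assumes no theorem of
automata theory. The main step drives all runs by one sequence of independent
random maps, so that almost-sure acceptance becomes a tail event and
Kolmogorov's zero-one law applies. The complementation theorem follows as a
special case. We also correct the classification for supremum automata, and
settle the comparison that was left open: for limit average, nondeterminism
cannot be simulated in the positive semantics.
\end{abstract}

\section{Introduction}

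Many requirements on a reactive system are a matter of degree: one asks how
much energy a behaviour consumes, or how often it misses a deadline. Such a
requirement is a \emph{quantitative language}, a function from infinite words
to real numbers, and it can be specified by an automaton with weighted
transitions~\cite{CDH08}. Chatterjee, Doyen, and Henzinger~\cite{CDH09}
introduced the probabilistic version of this model, which extends the
probabilistic B\"uchi automata of Baier and Gr\"o{\ss}er~\cite{BG05}.

For an example, let the letter $b$ be a transmission attempt that succeeds with
probability $1/2$, and let $a$ be a deadline, which is missed if no attempt has
succeeded since the previous deadline. Suppose that $k_i$ attempts are made for
the $i$-th deadline. Whether the misses eventually stop depends on the
convergence of $\sum_i 2^{-k_i}$. A probabilistic automaton expresses this
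with two states, and a nondeterministic automaton cannot express it.

The central result of~\cite{CDH09} is a classification of the expressive power
of these automata, stated there as Theorems~2--5 and Lemma~15. In this paper,
we prove all of these statements from K\"onig's lemma and textbook probability,
keeping the numbers of the theorems. We do not revisit the table of closure
properties or the decision problems of~\cite{CDH09}.

First, we simplify the inclusions. The difficult one says that almost-sure
$\LimInf$-automata are equivalent to positive $\LimSup$-automata. It is derived
in~\cite{CDH09} from the complementation theorem of Baier, Bertrand, and
Gr\"o{\ss}er~\cite{BBG08,BGB12}. The only proof of that theorem known to us has
three stages. A powerset construction that keeps track of sample runs yields a
Rabin automaton whose acceptance probabilities are all $0$ or $1$; this is
dualized to a Streett automaton; and the result is translated back to B\"uchi
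acceptance. The later study~\cite{CSV11} quotes the first stage. We replace the
three stages by one automaton whose states are three nested sets, and we obtain
the zero-one property from Kolmogorov's law (Lemma~\ref{lem:key}).

Following several sample runs and merging those that meet is an idea
of~\cite{BBG08}. Coupling by random maps is standard for Markov
chains~\cite{PW96}, and a safe set together with a breakpoint set is used
in~\cite{BHSST16} to complement semi-deterministic automata. Our contribution
is to combine these devices through a tail event. The remaining inclusions fit
the same scheme and use known constructions, which we prove in full: those of
Miyano and Hayashi~\cite{MH84}, of Courcoubetis and Yannakakis~\cite{CY95}, and
of~\cite[Lemma~13]{CDH09} (see also~\cite{CSV11,LP20}).

Second, we shorten the separations. The witnesses are those of~\cite{CDH09},
with a variant of the nonregular language of~\cite{BG05}. We observe that
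positive $\LimInf$-automata and almost-sure $\LimSup$-automata reduce to
limit-average automata. Four lower bounds for probabilistic automata, argued
one by one in~\cite{CDH09}, then follow from a single application of the
ergodic theorem, with no estimates on hitting times.

Third, we complete the picture. Theorem~1 of~\cite{CDH09} is incorrect for the
almost-sure semantics, and we give a counterexample. The two reductions just
mentioned are missing from Figure~2 of~\cite{CDH09}. Finally,
Section~\ref{sec:open} answers the question left open in that figure; the
proofs of Theorems~1--5 do not depend on it.

\section{Definitions}

A quantitative language over a finite alphabet $\Sigma$ is a map
$L:\Sigma^\omega\to\mathbb R$.

\smallskip\noindent{\bf Value functions.}
For a bounded sequence $x_0x_1\dots$, the functions $\Sup$, $\LimSup$, and
$\LimInf$ have their usual meaning, $\LimAvg$ is
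$\liminf_k\frac1k\sum_{i<k}x_i$, and $\Disc$ is $\sum_i\lambda^ix_i$ for a fixed
$0<\lambda<1$.

\smallskip\noindent{\bf Probabilistic weighted automata.}
An automaton $A$ has a finite set $Q$ of states, an initial distribution, a
distribution $\delta(q,\sigma)$ on $Q$ for each state $q$ and letter $\sigma$,
and rational weights $\gamma(q,\sigma,q')$. Initial states and transitions are
those of positive probability. We assume that all states are reachable. The
value of a run is the value function applied to its weights. The value of a
word is the essential supremum of the value of the random run over it in the
\emph{positive} semantics, and the essential infimum in the \emph{almost-sure}
semantics. The \emph{nondeterministic} and \emph{universal} semantics ignore
the probabilities and take the supremum and the infimum over all runs.

\smallskip\noindent{\bf Notations.}
The prefixes \cls{Pos}, \cls{As}, \cls{N}, and \cls{U} denote the four
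semantics, and \cls{D} denotes deterministic automata. We write $n=|Q|$, and
$V$ for the set of weights of $A$. The set of $\sigma$-successors of
$S\subseteq Q$ is $\post(S,\sigma)$, and $\post_v(S,\sigma)$ is the set of those
reached by a transition of weight at least $v$. Given a word
$w=\sigma_0\sigma_1\dots$, we write $R_t$ for the set of states in which $A$ can
be after $t$ letters.

\smallskip\noindent{\bf Reducibility.}
We identify a class of automata with the languages it defines. Thus
$\mathcal C$ is \emph{reducible} to $\mathcal C'$ if
$\mathcal C\subseteq\mathcal C'$.

\smallskip\noindent{\bf Duality.}
The \emph{complement} of $L$ is $1-L$. Let $A^c$ be $A$ with each weight $x$
replaced by $1-x$. Passing to $A^c$ shows that complementation exchanges \pls\
with \ali, and \pli\ with \als.

\smallskip\noindent{\bf Threads.}
Let $f_0,f_1,\dots$ be maps from a finite set $X$ to itself. A \emph{thread} is
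a sequence $(x_t)_{t\ge s}$, starting at any time $s$, with $x_{t+1}=f_t(x_t)$.
Two threads \emph{merge} if they agree at some time, and hence at all later
times. Merging is an equivalence relation with \emph{at most $|X|$ classes},
because among any $|X|+1$ threads, two agree as soon as all have started.

\smallskip\noindent{\bf Facts from probability.}
We use the Borel--Cantelli lemmas and Kolmogorov's zero-one
law~\cite{Williams}. By the former, almost surely finitely many of a sequence
of independent events occur if their probabilities have a finite sum, and
almost surely infinitely many occur otherwise. By the latter, if
$f_0,f_1,\dots$ are independent and an event is determined by
$f_k,f_{k+1},\dots$ for every $k$, then it has probability $0$ or $1$.

We also use the ergodic theorem for finite Markov
chains~\cite[Section~1.10]{Norris}. Let $A$ read a sequence of \emph{blocks}
drawn independently and uniformly from a finite list of nonempty words. (Until
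Section~\ref{sec:open}, the list has only one word.) Let $\ell$ be the mean
length of a block, and $e(q)$ the expected total weight of a block read from
$q$. The states between blocks form a Markov chain. Almost surely this chain
enters a closed recurrent set $C$, and the average weight of the run converges
to
\begin{equation}\label{eq:erg}
\sum_{q\in C}\pi_C(q)\,\frac{e(q)}{\ell},
\end{equation}
where $\pi_C$ is the unique stationary distribution on $C$.

\section{Expressive Power of Probabilistic Weighted Automata}

Figure~\ref{fig:red} collects the results for $\LimAvg$, $\LimInf$, and
$\LimSup$. The $\Sup$- and $\Disc$-automata are treated in
Theorems~\ref{thm:sup} and~\ref{thm:disc}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,x=1.5cm,y=1.15cm]
\node (ni) at (2,0) {\nli};
\node (na) at (0,1) {\nla};
\node (pi) at (2,1) {\pli};
\node (ns) at (3.8,1) {\nls};
\node (as) at (5.6,1) {\als};
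\node (pa) at (1.2,2) {\pla};
\node (tp) at (3.8,2) {$\ali=\pls$};
\node (aa) at (6.4,2) {\ala};
\foreach \x/\y in {ni/na,ni/pi,ni/ns,pi/pa,pi/tp,ns/tp,as/tp,as/aa}
  \draw[->] (\x)--(\y);
\end{tikzpicture}

\medskip
{\footnotesize
\begin{tabular}{|l|l|l|l|}
\hline
language & belongs to & does not belong to & reason\\\hline
$L_F$ & \nli & \ala & Lemma~\ref{lem:blocks}\\
$L_I$ & \nls, \als & \nla, \pla & Lemma~\ref{lem:blocks}\\
$Z$ & \pli & \nla, \nls & Lemma~\ref{lem:z}\\
$1-Z$ & \als & \nls & Lemma~\ref{lem:coz}\\
lower density of $a$ & \cls{DLimAvg} & \pls & infinite range\\
$L_N$ & \nla & \pla & Theorem~\ref{thm:open}\\\hline
\end{tabular}}
\caption{One class is reducible to another exactly when a directed path leads
from the first to the second. The table excludes every other reduction.}
\label{fig:red}
\end{figure}

All reductions in the figure follow one scheme: wait for a random time, guess a
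threshold, and check it. Fix an automaton $A$, a language
$L:\Sigma^\omega\to V$, and $v\in V$. A \emph{checker} for $v$ is an unweighted
probabilistic automaton with a set of accepting states and, for each nonempty
$R\subseteq Q$, a nonempty set $I(R)$ of \emph{entry states}. A run is accepting
if it visits accepting states infinitely often. We require, for every word $w$:
\begin{quote}
$(*)$\quad $L(w)\ge v$ if and only if, for some time $T$ and some
$d\in I(R_T)$, the checker started in $d$ accepts $\sigma_T\sigma_{T+1}\dots$
with positive probability.
\end{quote}
In a \emph{safety} checker, the non-accepting states are absorbing.

\begin{lemma}\label{lem:guess}
If $L$ has a checker for every $v\in V$, then some $\LimSup$-automaton $G$
defines $L$ in the positive semantics. With safety checkers, the weights along
every run of $G$ are eventually constant. With deterministic checkers, $G$ also
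defines $L$ in the nondeterministic semantics.
\end{lemma}

\begin{proof}
The automaton $G$ computes $R_0,R_1,\dots$ and tosses a fair coin at each time.
At the time $T$ of the first head, it picks $v\in V$ and an entry state
$d\in I(R_T)$ of the checker for $v$, both uniformly, and continues from $d$.
Transitions leaving an accepting state of that checker have weight $v$, and all
others have weight $\min V$. So a run has value $v$ if it is accepted by the
checker for $v$, and value $\min V$ if no checker accepts it. Each of the
countably many choices $(T,v,d)$ has positive probability. By $(*)$, the value
of $w$ is the largest $v\in V$ with $L(w)\ge v$, which is $L(w)$. The last two
claims are immediate from the construction.\qed
\end{proof}

\subsection{Probabilistic $\Sup$-automata}

Theorem~1 of~\cite{CDH09} asserts that both probabilistic semantics reduce to
\cls{DSup}. This holds for only one of them.

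\begin{theorem}\label{thm:sup}
\cls{PosSup} is reducible to \cls{DSup}, and \cls{AsSup} is not.
\end{theorem}

\begin{proof}
Every finite run has positive probability, so the positive value of $w$ is the
largest weight on a finite run. The subset construction computes it, with the
largest weight of a $\sigma_t$-transition out of $R_t$ as its $t$-th weight.

Now consider the automaton that, on each $a$, moves with probability $1/2$ from
its initial state to a sink, and otherwise stays. Give weight $1$ to the loops
on the sink and $0$ to the rest. The almost-sure value is $1$ on $a^\omega$ and
$0$ on every $a^kb^\omega$. But a deterministic automaton with value $1$ on
$a^\omega$ sees weight $1$ on some prefix $a^k$.\qed
\end{proof}

\subsection{Probabilistic $\LimAvg$-automata}

\begin{lemma}\label{lem:easy}
The following inclusions hold:
\begin{enumerate}
\item $\nli\subseteq\pli\cap\nls\cap\nla$;
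\item $\pli\subseteq\pls\cap\pla$;
\item $\als\subseteq\ali\cap\ala$.
\end{enumerate}
\end{lemma}

\begin{proof}
The three value functions agree on eventually constant sequences, so we apply
Lemma~\ref{lem:guess} with safety checkers.
\begin{enumerate}
\item The checker moves deterministically from $S\subseteq Q$ to
$\post_v(S,\sigma)$. The nonempty sets are accepting, and $I(R)=\{R\}$. By
K\"onig's lemma, it accepts from $R_T$ exactly when some run of $A$ has all
weights at least $v$ from time $T$ on. This gives $(*)$.
\item The checker is $A$ with all states accepting, and with the transitions of
weight below $v$ redirected to a new rejecting sink. Let $I(R)=R$. The event
$\LimInf\ge v$ is the countable union, over $T$ and $q\in R_T$, of the events
that the run is in $q$ at time $T$ and sees no weight below $v$ afterwards.
This gives $(*)$.
\item If $L\in\als$, then $1-L\in\pli$. Take the automaton $G$ for $1-L$ from
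part~2. Then $G^c$ defines $L$ in the almost-sure semantics, and its weights
are eventually constant on every run.\qed
\end{enumerate}
\end{proof}

We use three languages over $\{a,b\}$, with values in $\{0,1\}$. Let
$L_F(w)=1$ if and only if $w$ has finitely many $a$'s, and let $L_I=1-L_F$.
One-state automata show that $L_F\in\cls{DLimInf}$ and $L_I\in\cls{DLimSup}$.
Let $k_i$ be the number of consecutive $b$'s just before the $i$-th $a$ of $w$,
and let
\[
Z(w)=1\quad\text{if and only if}\quad\sum_i2^{-k_i}<\infty,
\]
where the sum has one term for each $a$. Consider the automaton with states $p$
(initial) and $q$, in which $b$ leads from $p$ to $q$ with probability $1/2$
and otherwise leaves the state unchanged, while $a$ always leads to $p$. The
$a$-loop on $p$ has weight $0$ and all other transitions have weight $1$. The
$i$-th $a$ gets weight $0$ with probability $2^{-k_i}$, independently of the
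others. By Borel--Cantelli, $Z\in\pli$, and by duality $1-Z\in\als$.

\begin{lemma}\label{lem:blocks}
$L_I\notin\pla$, $L_F\notin\ala$, and $L_I\notin\nla$.
\end{lemma}

\begin{proof}
Suppose that $A$, in the positive semantics, agrees with $L_I$ on all
ultimately periodic words. Each state $q$ is reached by some word $u$, and
$L_I(ub^\omega)=0$. So the average weight from $q$ over $b^\omega$ converges
almost surely to a limit that is at most $0$. By bounded convergence, for large
$j$ the block $b^ja$ satisfies $e(q)/(j+1)\le1/2$ for all $q$.
By~\eqref{eq:erg}, the word $(b^ja)^\omega$ has value at most $1/2$, whereas
$L_I$ gives it value $1$.

On ultimately periodic words the averages converge almost surely. Hence, if $A$
defined $L_F$ in the almost-sure semantics, then $A^c$ would be an automaton of
the kind just excluded.

Finally, let $A$ define $L_I$ nondeterministically, and let $\beta$ bound the
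absolute values of its weights. As $L_I(ub^\omega)=0$ for all $u$, no cycle of
$b$-transitions has positive weight. Deleting cycles shows that a path over
$b^ja$ weighs at most $n\beta$. So $(b^ja)^\omega$ has value at most
$n\beta/(j+1)$, which is below $1$ for large $j$.\qed
\end{proof}

\begin{lemma}\label{lem:z}
$Z\notin\nla$ and $Z\notin\nls$.
\end{lemma}

\begin{proof}
An automaton for $Z$ has a run of positive value over $bab^2ab^3a\dots$ Choose
times $t_0<t_1<\cdots$, each just after an $a$, at which this run is in the same
state. For large $k$, the cycle from time $t_0$ to time $t_k$ has positive
total weight (for $\LimAvg$), or contains a positive weight (for $\LimSup$).
Repeating it forever gives a positive value to an ultimately periodic word with
infinitely many $a$'s. In such a word the $k_i$ are bounded, so $Z$ is $0$.\qed
\end{proof}

\begin{theorem}\label{thm:avg}
\ala\ is incomparable with each of \pla\ and \nla, and \pla\ is not reducible to
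\nla.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:easy}, we have $L_F\in\nla\cap\pla$, $L_I\in\ala$, and
$Z\in\pla$. Apply Lemmas~\ref{lem:blocks} and~\ref{lem:z}.\qed
\end{proof}

\subsection{Probabilistic $\LimInf$-automata}

The next lemma takes the place of the complementation theorem.

\begin{lemma}\label{lem:key}
\ali\ is reducible to \pls.
\end{lemma}

\begin{proof}
Let $A$ define $L\in\ali$, and fix $v\in V$ and a word $w$. Draw maps
$f_t:Q\to Q$ by choosing each $f_t(q)$ among the $\sigma_t$-successors of $q$
according to $\delta(q,\sigma_t)$, all independently. Then
$f_t(R_t)\subseteq R_{t+1}$. We consider only the threads that start at some
time $s$ in a state $q\in R_s$. Such a thread is distributed as a run of $A$
from $q$ over $\sigma_s\sigma_{s+1}\dots$ Call it \emph{good} if its weights are
eventually at least $v$, and let $E$ be the event that all threads are good.

\smallskip\noindent\emph{Step 1: $E$ has probability $1$ if $L(w)\ge v$, and
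probability $0$ otherwise.}
If $L(w)\ge v$, then each thread is almost surely good, because $A$ is in
$q\in R_s$ at time $s$ with positive probability. There are countably many
pairs $(s,q)$, so $\mathbb P(E)=1$. Conversely, if $\mathbb P(E)=1$, then the
threads starting at time $0$ show that $L(w)\ge v$. Now a thread is good if and
only if its suffixes are. So, for every $k$, the event $E$ is determined by the
threads starting at time $k$ or later, and thus by $f_k,f_{k+1},\dots$ By
Kolmogorov's law, $\mathbb P(E)$ is $0$ or $1$.

\smallskip\noindent\emph{Step 2: the checker.}
Its states are a rejecting sink and the triples $(S,B,R)$ with
$S\subseteq B\subseteq R\subseteq Q$. A triple is accepting if $S=B$, and
$I(R)=\{(S,R,R)\mid S\subseteq R\}$. On a letter $\sigma$, the checker draws a
map $f$ as above. If $\gamma(q,\sigma,f(q))<v$ for some $q\in S$, it moves to
the sink. Otherwise it moves to
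\[
S'=f(S),\qquad R'=\post(R,\sigma),\qquad
B'=\begin{cases}R'&\text{if }S=B,\\ f(B)&\text{otherwise.}\end{cases}
\]
For $S\subseteq R_T$, let $E_{T,S}$ be the event that the checker accepts when
it is started at time $T$ in $(S,R_T,R_T)$ and uses the maps
$f_T,f_{T+1},\dots$

\smallskip\noindent\emph{Step 3: $E=\bigcup_{T,S}E_{T,S}$.}
Suppose that $E_{T,S}$ holds, and take any thread. At some time after its
start, the checker is in an accepting state, and one step later the thread is
in $B=R$. It stays in $B$ until the next accepting state, where $B=S$. From
then on it stays in $S$. As the sink is avoided, the thread is good.

Suppose that $E$ holds. Choose one thread from each of the finitely many
merging classes. Choose $T$ such that all chosen threads have started by time
$T$ and see no weight below $v$ from then on, and let $S$ be the set of their
states at time $T$. From $(S,R_T,R_T)$ the checker avoids the sink. At any
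time, the finitely many threads through $B$ are all going to merge with chosen
threads, so the equality $S=B$ is reached again. Thus $E_{T,S}$ holds.

\smallskip
The union in Step~3 is countable. So some $E_{T,S}$ has positive probability if
and only if $\mathbb P(E)>0$, which by Step~1 means $L(w)\ge v$. This is $(*)$,
and Lemma~\ref{lem:guess} applies.\qed
\end{proof}

\begin{theorem}\label{thm:inf}
$\nli\subsetneq\pli\subsetneq\ali=\pls$.
\end{theorem}

\begin{proof}
Taking complements on both sides of Lemma~\ref{lem:key} gives
$\pls\subseteq\ali$, and hence the equality. The inclusions now follow from
Lemma~\ref{lem:easy}. The first is strict because $Z\notin\nla\supseteq\nli$,
and the second because $L_I\notin\pla\supseteq\pli$.\qed
\end{proof}

By duality, the equality says that \pls\ is closed under complement. For
weights $0$ and $1$, this is the complementation theorem of~\cite{BBG08}, and
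the automaton we obtain has $O(4^n)$ states.

\subsection{Probabilistic $\LimSup$-automata}

\begin{lemma}\label{lem:nls}
\nls\ is reducible to \pls.
\end{lemma}

\begin{proof}
We use the breakpoint automaton of~\cite{CY95} as a deterministic checker. Its
states are the pairs $(S,B)$ with $B\subseteq S\subseteq Q$ and $S\ne\emptyset$.
A pair is accepting if $B=S$, and $I(R)=\{(\{q\},\emptyset)\mid q\in R\}$. On a
letter $\sigma$, it moves to
\[
S'=\post(S,\sigma),\qquad
B'=\begin{cases}\emptyset&\text{if }B=S,\\
\post(B,\sigma)\cup\post_v(S,\sigma)&\text{otherwise.}\end{cases}
\]
Write $(S_t,B_t)$ for its state at time $t$. If $s<t$ are consecutive accepting
times, then each state of $S_t$ is reached from $S_s$ by a path that contains a
weight at least $v$. So if the checker accepts, then K\"onig's lemma gives a run
of $A$ with value at least $v$.

Conversely, let $q_0q_1\dots$ be such a run. Let $X^j$ be the thread of the maps
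$\post(\cdot,\sigma_t)$ on $2^Q$ that starts in $\{q_j\}$ at time $j$. There are
finitely many merging classes, so some $X^T$ merges with infinitely many $X^j$.
Start the checker at time $T$ in $(\{q_T\},\emptyset)$, so that $S_t=X^T_t$.
Suppose that it is never accepting from some time $s\ge T$ on. Choose $j>s$
such that $X^j$ merges with $X^T$ and the run sees a weight at least $v$ between
times $s$ and $j$. Then $q_j\in B_j$, and hence
$X^j_t\subseteq B_t\subseteq S_t=X^T_t$ for all $t\ge j$. When the two threads
merge we get $B_t=S_t$, a contradiction. This proves $(*)$.\qed
\end{proof}

\begin{lemma}\label{lem:coz}
$1-Z\notin\nls$.
\end{lemma}

\begin{proof}
The series diverges for the word with $k_i=\lfloor\log_2i\rfloor$, so an
automaton for $1-Z$ has a run over this word with infinitely many positive
weights. Whenever $k_i\ge n$, the run has a cycle within the $i$-th group of
$b$'s. Repeat this cycle until the group has length at least $i$. The new run
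still has positive value, but for the new word the series converges.\qed
\end{proof}

\begin{theorem}\label{thm:limsup}
\als\ is incomparable with each of \nls\ and \pli. Both \als\ and \nls\ are
strictly contained in \pls.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:easy} and~\ref{lem:blocks}, the language $L_F$ is in \nls\
and \pli\ but not in \als, and $L_I$ is in \als\ but not in \pli. By
Lemma~\ref{lem:coz}, the language $1-Z$ is in \als\ but not in \nls. The
inclusions follow from Lemmas~\ref{lem:easy}, \ref{lem:key}, and~\ref{lem:nls}.
They are strict because the two subclasses are incomparable.\qed
\end{proof}

\subsection{Probabilistic $\Disc$-automata}

Here the argument is that of~\cite{CDH09}, phrased in terms of continuity.

\begin{theorem}\label{thm:disc}
$\cls{PosDisc}=\cls{NDisc}$ and $\cls{AsDisc}=\cls{UDisc}$.
\end{theorem}

\begin{proof}
On the space of runs over a given word, the discounted sum is continuous for
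the prefix topology, and every nonempty open set has positive probability. So
its essential supremum is its supremum, and its essential infimum is its
infimum. It remains to note that a non-probabilistic automaton can be given
uniform probabilities.\qed
\end{proof}

These classes are incomparable with those of Figure~\ref{fig:red}. Their
languages are continuous, unlike $L_F$ and $L_I$. Conversely, for an automaton
in the figure, the value of $ub^\omega$ depends only on the set of states
reached by $u$, whereas the discounted number of $a$'s takes infinitely many
values on such words.

\section{Nondeterministic versus Positive $\LimAvg$-automata}\label{sec:open}

We end with the comparison left open in~\cite{CDH09}. A nondeterministic
automaton can weigh a long stretch of input according to the letter that
follows it. We use random inputs to show that a probabilistic automaton cannot.

Over $\{a,b,c\}$, consider the \nla\ automaton with initial states $p_a,p_b$ and
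a sink. In $p_x$, the letter $c$ loops, the letter $x$ leads to both $p_a$ and
$p_b$, and the remaining letter leads to the sink. Transitions leaving $p_a$
have weight $1$, and all others have weight $0$. Let $L_N$ be its language. If
$w$ has infinitely many letters other than $c$, then exactly one run avoids the
sink, and $L_N(w)$ is the lower density of the positions at which a word of
$c^*a$ begins.

\begin{theorem}\label{thm:open}
$L_N\notin\pla$. Hence \nla\ and \pla\ are incomparable.
\end{theorem}

\begin{proof}
Suppose that $A$ defines $L_N$ in the positive semantics. Fix $s\in\{1,2\}$, and
let $j$ tend to infinity through multiples of $n!$. Let $W_j$ be a random word
made of independent uniform blocks from the list
\[
a,\quad b,\quad c,\quad c^{sj}a,\quad c^{(3-s)j}b .
\]
The mean block length is $\ell_j=(3j+5)/5$. By the law of large numbers, almost
surely
\begin{equation}\label{eq:dens}
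\frac{sj+2}{3j+5}\le L_N(W_j)\le\frac{sj+3}{3j+5}.
\end{equation}

Let $M_x$ be the transition matrix of $A$ on the letter $x$. The periods of the
recurrent classes of $M_c$ divide $n!$, so $M_c^j$ converges to a matrix $\Pi$.
The transition matrix $P_j$ of one random block therefore converges to
\[
P=\tfrac15\,(M_a+M_b+M_c+\Pi M_a+\Pi M_b),
\]
which does not depend on $s$. In both $P_j$ and $P$, every transition of $A$
gives a positive entry, and every positive entry comes from a path of $A$. So
their closed recurrent sets are the bottom strongly connected components $C$ of
$A$, and each is entered with positive probability. The stationary distribution
$\pi_{C,j}$ of $P_j$ on $C$ converges to the stationary distribution $\pi_C$ of
$P$ on $C$, since every accumulation point is stationary for $P$.

Let $g(q)$ be the expected limit average from $q$ over $c^\omega$. The expected
weight of a block read from $q$ is $e_j(q)=\frac{3j}{5}g(q)+o(j)$, so
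$e_j(q)/\ell_j\to g(q)$. By Fubini's theorem, the essential supremum of
$L_N(W_j)$ equals that of the value of the run when both the word and the run
are random. By~\eqref{eq:erg}, this is
$\max_C\sum_{q\in C}\pi_{C,j}(q)\,e_j(q)/\ell_j$. Letting $j\to\infty$
in~\eqref{eq:dens}, we obtain
\[
\frac s3=\max_C\sum_{q\in C}\pi_C(q)\,g(q).
\]
The right-hand side is the same for $s=1$ and $s=2$, a contradiction. The other
half of the incomparability is in Theorem~\ref{thm:avg}.\qed
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBG08} C.~Baier, N.~Bertrand, and M.~Gr\"o{\ss}er.
On decision problems for probabilistic B\"uchi automata.
In \emph{Proc.\ FoSSaCS}, pages 287--301. Springer, 2008.

\bibitem{BG05} C.~Baier and M.~Gr\"o{\ss}er.
Recognizing $\omega$-regular languages with probabilistic automata.
In \emph{Proc.\ LICS}, pages 137--146. IEEE, 2005.

\bibitem{BGB12} C.~Baier, M.~Gr\"o{\ss}er, and N.~Bertrand.
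Probabilistic $\omega$-automata. \emph{J.~ACM}, 59(1), 2012.

\bibitem{BHSST16} F.~Blahoudek, M.~Heizmann, S.~Schewe, J.~Strej\v{c}ek, and
M.-H.~Tsai. Complementing semi-deterministic B\"uchi automata.
In \emph{Proc.\ TACAS}. Springer, 2016.

\bibitem{CSV11} R.~Chadha, A.~P.~Sistla, and M.~Viswanathan.
Power of randomization in automata on infinite strings.
\emph{Logical Methods in Computer Science}, 7(3:22), 2011.

\bibitem{CDH08} K.~Chatterjee, L.~Doyen, and T.~A.~Henzinger.
Quantitative languages. In \emph{Proc.\ CSL}. Springer, 2008.

\bibitem{CDH09} K.~Chatterjee, L.~Doyen, and T.~A.~Henzinger.
Probabilistic weighted automata. In \emph{Proc.\ CONCUR}. Springer, 2009.
Statement numbers refer to arXiv:0909.1647.

\bibitem{CY95} C.~Courcoubetis and M.~Yannakakis.
The complexity of probabilistic verification.
\emph{J.~ACM}, 42(4):857--907, 1995.

\bibitem{LP20} C.~L\"oding and A.~Pirogov.
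Ambiguity, weakness, and regularity in probabilistic B\"uchi automata.
In \emph{Proc.\ FoSSaCS}. Springer, 2020. arXiv:2004.13692.

\bibitem{MH84} S.~Miyano and T.~Hayashi.
Alternating finite automata on $\omega$-words.
\emph{Theoretical Computer Science}, 32:321--330, 1984.

\bibitem{Norris} J.~R.~Norris. \emph{Markov Chains}.
Cambridge University Press, 1997.

\bibitem{PW96} J.~G.~Propp and D.~B.~Wilson.
Exact sampling with coupled Markov chains and applications to statistical
mechanics. \emph{Random Structures and Algorithms}, 9:223--252, 1996.

\bibitem{Williams} D.~Williams. \emph{Probability with Martingales}.
Cambridge University Press, 1991.

\end{thebibliography}
\end{document}
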